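\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newenvironment{psmallmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Orders of Vanishing of Modular Forms at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

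\begin{abstract}
A nonzero weight $2$ cusp form on $\Gamma_0(N)$ vanishes at infinity to order less than $2g$, where $g$ is the genus of $X_0(N)$. For squarefree $N$, a conjecture that goes back to a question of Atkin predicts that the true maximum is $g$. Ogg proved this for $N=pM$ with $p\nmid M$ prime and $X_0(M)$ of genus $0$. We determine the maximal order of vanishing in level $pM$ asymptotically, for every $M$ and every even weight: a cusp form whose order exceeds the dimension by more than an explicit multiple of $\sqrt p$ is an oldform $f(p\tau)$. This proves the conjecture asymptotically for levels without small prime factors. For all squarefree levels, it gives an explicit set of $(1+o(1))g$ coefficients which determine a weight $2$ form, half as many as Sturm's bound requires. The exact conjecture remains open.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

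For even $k\geq 2$, let $M_k(N)$ and $S_k(N)$ be the spaces of weight $k$ modular forms and cusp forms on $\Gamma_0(N)$, and put
\[
d_k(N):=\dim S_k(N),\qquad I_N:=\frac{[\SL_2(\Z):\Gamma_0(N)]}{12}.
\]
We write $\ord(F)$ for the least exponent that occurs in a nonzero Laurent series $F$ in $q:=e^{2\pi i\tau}$. The set
\[
\cO_k(N):=\{\ord(F):\ 0\neq F\in S_k(N)\}
\]
has exactly $d_k(N)$ elements. Its largest element $\nu_k(N)$, which we take to be $0$ if the set is empty, is the number of initial coefficients needed to identify a cusp form. Linear algebra and the valence formula give
\begin{equation}\label{trivial}
d_k(N)\leq \nu_k(N)\leq kI_N.
\end{equation}
The right-hand side is often called the \emph{Sturm bound}. Since $d_k(N)\sim (k-1)I_N$ as $N\to\infty$, these inequalities leave the asymptotic size of $\nu_k(N)$ undetermined. In weight $2$ they are a factor of $2$ apart.

The set $\cO_2(N)$ is the Weierstrass gap sequence of $X_0(N)$ at the cusp $\infty$, and $\infty$ is a \emph{Weierstrass point} precisely when $\nu_2(N)$ exceeds the genus $g(N)=d_2(N)$. Lehner and Newman \cite{LN} and Atkin \cite{Atkin} showed that this happens for many levels with a square factor, and Atkin asked whether it ever happens for a squarefree level. It is conjectured (see Section 3 of \cite{KR}) that it does not, that is,
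\begin{equation}\label{conj}
\nu_2(N)=g(N)\qquad\text{for all squarefree }N.
\end{equation}

Ogg \cite{Ogg} proved that $\nu_2(pM)=g(pM)$ if $p\nmid M$ is prime and $g(M)=0$. Ahlgren, Masri, and Rouse \cite{AMR} took up the problem of bounding the order of vanishing in level $pM$ for general $M$ and $k$, and they gave a new proof of Ogg's theorem. Dicks \cite{Dicks} extended that theorem to higher weights and studied the subspace of forms whose order exceeds the dimension. These arguments bound $\ord(F)$ by the dimension under a $p$-adic hypothesis on the Atkin--Lehner transform of $F$. For large $p$ the hypothesis is automatic if $S_k(M)=0$, but it fails in general. Without it, all of the upper bounds that we know of have the same main term as \eqref{trivial} when $p\to\infty$.

We solve the problem asymptotically, with no condition on $M$. From now on, $k\geq2$ is even, $p>k+1$ is prime, and $M$ is a positive integer with $p\nmid M$. We let
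\begin{equation}\label{AB}
\kappa:=(k-1)p+1,\qquad A:=(\kappa-2)I_M,\qquad B:=\left(\kappa+\sqrt{8\kappa}+3\right)I_M.
\end{equation}
Both $A$ and $B$ equal $d_k(pM)+O(\sqrt{kp}\,I_M)$ (see \eqref{dim}). All implied constants in this paper are absolute. The first theorem describes $\cO_k(pM)$ completely outside of the short interval $[A,B]$.

\begin{theorem}\label{main}
With the notation above, the following hold.
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
\item Suppose that $F=\sum_{n\geq0}a(n)q^n\in M_k(pM)$ has $a(n)=0$ for all $n\leq B$ with $p\nmid n$. Then $F(\tau)=f(p\tau)$ for some $f\in M_k(M)$.
\item An integer $n>B$ lies in $\cO_k(pM)$ if and only if $n/p\in\cO_k(M)$.
\item Every integer $n$ with $1\leq n<A$ lies in $\cO_k(pM)$.
\end{enumerate}
\end{theorem}

\smallskip
\noindent
{\it Two Remarks.}

\noindent
(1) Atkin and Lehner \cite{AL} reach the conclusion of Theorem~\ref{main} (1) by assuming that $a(n)=0$ for all $n$ prime to $p$. The main term of $B$ cannot be lowered, since at least $\dim M_k(pM)-\dim M_k(M)=\kappa I_M+O(I_M)$ conditions are needed.

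\smallskip
\noindent
(2) The main new assertions are (1) and (2). For $k=2$, part (3) is essentially contained in \cite{Ogg}. We include a short proof of it for all $k$.

\smallskip

In particular, dimension counting and oldforms account for the maximal order of vanishing, up to a square root error.

\begin{theorem}\label{asymp}
We have
\[
\nu_k(pM)=\max\left\{d_k(pM),\ p\,\nu_k(M)\right\}+O\left(\sqrt{kp}\,I_M\right),
\]
and $\nu_k(pM)=p\,\nu_k(M)$ whenever $p\,\nu_k(M)\geq B$. Hence, for every $M$ and $k$,
\[
\lim_{p\to\infty}\frac{\nu_k(pM)}{p}=\max\left\{(k-1)I_M,\ \nu_k(M)\right\}.
\]
\end{theorem}

Although the oldforms can make $\nu_k(pM)$ large, very few coefficients are needed to detect them. This leads to a replacement for the Sturm bound which has asymptotically the least possible size. It also gives an asymptotic answer to the classical problem of finding a basis of $S_k(N)$ among the Poincar\'e series $P_n$ (see Chapter 3 of \cite{Iwaniec}). Here $P_n$ is, up to a nonzero constant, the cusp form which represents the $n$th coefficient under the Petersson inner product. Define the set of integers
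\[
\Sigma:=\{n:\ 0\leq n\leq B\}\cup\{pn:\ 0\leq n\leq kI_M\}.
\]

\begin{corollary}\label{sturm}
If $N=pM$, then $\#\Sigma=d_k(N)+O(\sqrt{kp}\,I_M)$, and the following hold.
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
\item A form in $M_k(N)$ is determined by its coefficients $a(n)$ with $n\in\Sigma$.
\item The $P_n$ with $0<n\in\Sigma$ span $S_k(N)$, and those with $0<n<A$ are linearly independent. The same is true of the operators $T(n)$ in the complex Hecke algebra of $S_k(N)$.
\end{enumerate}
If $k$ is fixed and $p$ is the largest prime factor of $N$, then $\#\Sigma\sim A\sim d_k(N)$ as $N\to\infty$ through the squarefree integers.
\end{corollary}

We now return to Atkin's question. For squarefree $N$, the genus formula gives
\begin{equation}\label{genus}
0\leq I_N-g(N)\ll\sqrt N,
\end{equation}
so \eqref{conj} predicts that $\nu_2(N)\sim I_N$, whereas \eqref{trivial} allows $2I_N$.

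\begin{theorem}\label{squarefree}
If $N>1$ is squarefree, then the following hold.
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
\item If $F\in S_2(N)$ is not a power series in $q^d$ for any $d>1$, then
\[
\ord(F)\leq g(N)+O\left(\frac{I_N}{\sqrt{\log N}}\right).
\]
\item Let $0<\varepsilon\leq1$, and let $N_0$ be the product of the prime factors of $N$ that are less than $16/\varepsilon^2$. Then every nonzero $F\in S_2(N)$ with $\ord(F)>(1+\varepsilon)I_N$ equals $f(N\tau/N_0)$ for some $f\in S_2(N_0)$ with $\ord(f)>(1+\varepsilon)I_{N_0}$. In particular, the number of gaps larger than $(1+\varepsilon)I_N$ is bounded in terms of $\varepsilon$ alone.
\item If $N$ is composite and $p_2$ is its second smallest prime factor, then
\[
\nu_2(N)=g(N)+O\left(\frac{I_N}{\sqrt{p_2}}\right).
\]
\end{enumerate}
\end{theorem}

\smallskip
\noindent
{\it Three Remarks.}

\noindent
(1) We do not prove the equality \eqref{conj}. Our method does not locate the gaps that lie in $[A,B]$.

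\smallskip
\noindent
(2) For each $\varepsilon$, Theorem~\ref{squarefree} (2) reduces the inequality $\nu_2(N)\leq(1+\varepsilon)I_N$ for all squarefree $N$ to the same inequality for an explicit finite list of levels.

\smallskip
\noindent
(3) Some condition on small levels is unavoidable. If a single squarefree $M$ had $\nu_2(M)>I_M$, then the oldforms would keep $\nu_2(pM)/g(pM)$ away from $1$ for all large $p$.

\begin{example}
Let $k=2$ and $M=11$, the first level that Ogg's theorem excludes. Then $I_M=1$ and $g(11p)=p$. The integers $1,\dots,p-2$ are gaps by Theorem~\ref{main} (3), and $p$ is a gap because of the oldform $\eta(p\tau)^2\eta(11p\tau)^2$. Exactly one more gap exists. The Riemann--Roch theorem bounds it by $2p-1$, while Theorem~\ref{main} (2) bounds it by $p+4+\sqrt{8p+8}$. For $p=10007$, these bounds are $20013$ and $10293$.
\end{example}

\begin{example}
Let $k=12$ and $M=1$. Then $B=\frac1{12}(11p+4+\sqrt{88p+8})$, which is less than $p$ for $p\geq97$. For these primes, the only forms in $S_{12}(p)$ with order greater than $B$ are the multiples of $\Delta(p\tau)$. Thus $\cO_{12}(p)$ ends with a jump of length asymptotic to $p/12$.
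\end{example}

The proof of Theorem~\ref{main} takes place in characteristic $p$. Modulo $p$, a form of level $pM$ is the sum of an oldform $f(p\tau)$ and a form $h$ of level $M$ and weight $\kappa$. The difficulty is that the two summands might cancel to high order. The operator $\Theta:=q\frac{d}{dq}$ removes the oldform, but it raises the weight by $p+1$, and so it only leads back to \eqref{trivial}. We instead use a Hankel determinant of derivatives of $h$. It vanishes at least $m$ times as deeply as $\Theta h$, while its weight is only $(m+1)(\kappa+2m)$.

Section~\ref{modp} establishes the decomposition modulo $p$. Section~\ref{hankel} contains the construction of the determinants and the proof of Theorem~\ref{main}. The remaining results are deduced in Section~\ref{rest}.

\section{Modular forms of level \texorpdfstring{$pM$}{pM} modulo \texorpdfstring{$p$}{p}}\label{modp}

\subsection{Standard facts}\label{facts}

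All weights below are even. Note that $p\geq5$. We call a form \emph{rational} if its coefficients at $\infty$ are rational. Each space $M_w(N)$ has a basis of forms with integer coefficients (see Section 12.3 of \cite{DI}). For a Laurent series $F$ over $\Q$ with bounded denominators, let $v(F)$ be the least $p$-adic valuation of a coefficient of $F$. Then $v(F_1F_2)=v(F_1)+v(F_2)$. If $v(F)\geq0$, then $\overline F\in\F_p((q))$ denotes the reduction of $F$. We let
\[
L_w(N):=\{F\in M_w(N):\ F\text{ is rational and }v(F)\geq0\},\qquad
\widetilde M_w:=\left\{\overline h:\ h\in L_w(M)\right\}.
\]
Sturm's theorem \cite{Sturm} states that
\begin{equation}\label{sturmbound}
\ord\left(\overline h\right)\leq wI_M\qquad\text{for all nonzero }\overline h\in\widetilde M_w.
\end{equation}

The normalized Eisenstein series satisfy $E_{p-1}\equiv1$ and $E_{p+1}\equiv E_2\pmod p$. For $h\in L_w(M)$, we have $\Theta h-\frac w{12}E_2h\in L_{w+2}(M)$, and therefore
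\begin{equation}\label{theta}
\Theta\widetilde M_w\subseteq\widetilde M_{w+p+1}.
\end{equation}
Katz \cite{Katz} proved that, in level prime to $p$, the operator $\Theta$ does not annihilate a modular form modulo $p$ whose weight is prime to $p$ and which is not divisible by the Hasse invariant. Dividing out the largest possible power of the Hasse invariant, which has weight $p-1$ and expansion $1$, gives the following statement.

\begin{lemma}[Katz \cite{Katz}]\label{katz}
If $0\neq\overline h\in\widetilde M_w$ and $\Theta\overline h=0$, then there is an integer $r\geq0$ for which $w-r(p-1)$ is a nonnegative multiple of $p$.
\end{lemma}

Let $U$ and $V$ send $\sum a(n)q^n$ to $\sum a(pn)q^n$ and $\sum a(n)q^{pn}$, respectively. We normalize the weight $w$ slash operator with the factor $\det^{w/2}$, and we fix an integer matrix $W=\begin{psmallmatrix}p&a\\ pM&pb\end{psmallmatrix}$ of determinant $p$. This Atkin--Lehner operator is an involution of $M_w(pM)$, and it preserves cusp forms and rational forms (see \cite{AL,DR}). For $f\in M_w(M)$, we have
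\begin{equation}\label{oldW}
f|W=p^{\frac w2}f|V,\qquad (f|V)|W=p^{-\frac w2}f.
\end{equation}
The trace of $F\in M_w(pM)$ to level $M$ is given by (see \cite{AL} and Section 3 of \cite{Serre})
\begin{equation}\label{trace}
\Tr(F)=F+p^{1-\frac w2}F|W|U\in M_w(M).
\end{equation}

We also need a form whose divisor is supported at $\infty$. With $\mu$ the M\"obius function, let
\[
u_N(\tau):=\prod_{e\mid N}\Delta(e\tau)^{e\mu(N/e)}.
\]
This product has weight $12\varphi(N)$ on $\Gamma_0(N)$, integer coefficients, leading coefficient $1$, and no zeros or poles in the upper half-plane. Its order at a cusp with denominator $c\mid N$ is a positive multiple of $\sum_{e\mid N}\mu(N/e)\gcd(c,e)^2$, which vanishes unless $c=N$. So $u_N$ vanishes only at $\infty$, and the valence formula gives
\begin{equation}\label{unit}
\ord(u_N)=12\varphi(N)I_N.
\end{equation}

\subsection{Lowering the level}

The results of this subsection rest on Serre's trace argument (Section 3 of \cite{Serre}), which was applied to orders of vanishing in \cite{AMR,Dicks}. We give proofs in the form that we need.

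\begin{lemma}\label{lower}
Suppose that $F\in L_w(pM)$ and that $v(F|W)\geq\frac w2-s$ for an integer $s\geq0$. Then $\overline F\in\widetilde M_{w+s(p-1)}$.
\end{lemma}

\begin{proof}
Let $G:=E_{p-1}-p^{p-1}E_{p-1}|V$. Then $G\equiv1\pmod p$, and \eqref{oldW} gives
\[
G|W=p^{\frac{p-1}2}\left(E_{p-1}|V-E_{p-1}\right).
\]
Hence $v(G|W)\geq\frac{p+1}2$. By \eqref{trace}, we have
\[
v\left(\Tr(FG^s)-FG^s\right)\geq1-\frac{w+s(p-1)}2+\left(\frac w2-s\right)+\frac{s(p+1)}2=1.
\]
So $\Tr(FG^s)$ lies in $L_{w+s(p-1)}(M)$ and reduces to $\overline F$.
\end{proof}

For $w\in2\Z$, let $M_w^\sharp$ be the space of weight $w$ weakly holomorphic forms on $\Gamma_0(pM)$ whose poles lie among the two cusps $\infty$ and $W\infty$. Both of these cusps are $\Gamma_0(M)$-equivalent to $\infty$. Therefore $u_M$ vanishes at both, and by \eqref{oldW} so does $u_M|V$. It follows that, for $F\in M_w^\sharp$, the form $F\cdot(u_M|V)^t$ is holomorphic for all large $t$. In particular, if $F\neq0$ is rational, then $F$ and $F|W$ are rational with bounded denominators, and we may define the integer
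\[
s(F):=\frac w2+v(F)-v(F|W).
\]
It is additive under products, and it satisfies
\begin{equation}\label{ssym}
s(F)+s(F|W)=w.
\end{equation}

\begin{lemma}\label{degree}
If $F\in M_w^\sharp$ is nonzero and rational, then $\ord(F)\leq\left(w+s(F)(p-1)\right)I_M$.
\end{lemma}

\begin{proof}
We may assume that $v(F)=0$. Let $\ell:=12\varphi(M)$ be the weight of $u_M$. By \eqref{oldW}, we have $s(u_M|V)=\ell$. For large $t$, the form $\Phi:=F\cdot(u_M|V)^t$ lies in $L_{w+t\ell}(pM)$, and it has $v(\Phi)=0$ and $s(\Phi)=s(F)+t\ell\geq0$. Lemma~\ref{lower} shows that
\[
0\neq\overline\Phi\in\widetilde M_{w+s(F)(p-1)+tp\ell}.
\]
By \eqref{unit} and \eqref{sturmbound}, we obtain
\[
\ord(F)+tp\ell I_M=\ord(\Phi)\leq\ord\left(\overline\Phi\right)\leq\left(w+s(F)(p-1)+tp\ell\right)I_M.\qedhere
\]
\end{proof}

\begin{proposition}\label{decomp}
The following hold.
\begin{enumerate}[leftmargin=*, label={\rm(\arabic*)}]
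\item For every $F\in L_k(pM)$, there is an $f\in L_k(M)$ with $\overline{F-f|V}\in\widetilde M_\kappa$.
\item The operator $\Theta$ is injective on $\widetilde M_\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that $F\neq0$. Since $\ord(F|W)\geq0$, Lemma~\ref{degree} gives $k+s(F|W)(p-1)\geq0$. As $k<p-1$, this forces $s(F|W)\geq0$, and so $v(F|W)\geq v(F)-\frac k2\geq-\frac k2$. By \eqref{trace}, the form
\[
f:=\Tr\left(p^{\frac k2}F|W\right)=p^{\frac k2}F|W+pF|U
\]
therefore lies in $L_k(M)$. Using \eqref{oldW}, we find that
\[
(F-f|V)|W=F|W-p^{-\frac k2}f=-p^{1-\frac k2}F|U.
\]
Thus Lemma~\ref{lower} applies to $F-f|V$ with $s=k-1$. The claim follows, since $k+(k-1)(p-1)=\kappa$.

\noindent
(2) Suppose that $\Theta$ annihilates a nonzero element of $\widetilde M_\kappa$, and let $r$ be as in Lemma~\ref{katz}. Since $\kappa-r(p-1)\equiv1+r\pmod p$, we have $r\geq p-1$. This gives the contradiction
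\[
0\leq\kappa-r(p-1)\leq\kappa-(p-1)^2=p(k+1-p)<0.\qedhere
\]
\end{proof}

\section{Hankel determinants and the proof of Theorem~\ref{main}}\label{hankel}

\subsection{The determinants \texorpdfstring{$\cH_m(h)$}{Hm(h)}}

Let $(x)_n:=x(x+1)\cdots(x+n-1)$. For a holomorphic function $h$ on the upper half-plane and an integer $m\geq1$, define
\[
h_n:=\frac{\Theta^nh}{(\kappa)_n},\qquad \cH_m(h):=\det\left(h_{i+j}\right)_{0\leq i,j\leq m},
\]
where $\Theta=\frac1{2\pi i}\frac d{d\tau}$. This determinant is the catalecticant of classical invariant theory. The construction of modular forms from such expressions goes back to Rankin \cite{Rankin}.

\begin{lemma}\label{modular}
If $h\in M_\kappa(M)$, then $\cH_m(h)\in M_{(m+1)(\kappa+2m)}(M)$.
\end{lemma}

\begin{proof}
Let $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$, and put $h^*:=h|_\kappa\gamma$, $J:=c\tau+d$, and $X:=\frac c{2\pi iJ}$. Differentiating $h(\gamma\tau)=J^\kappa h^*(\tau)$ repeatedly gives
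\[
h^{(n)}(\gamma\tau)=\sum_{r=0}^n\binom nr(\kappa+r)_{n-r}\,c^{n-r}J^{\kappa+n+r}(h^*)^{(r)}(\tau).
\]
Since $(\kappa)_n=(\kappa)_r(\kappa+r)_{n-r}$, this says that
\[
h_n(\gamma\tau)=J^{\kappa+2n}\sum_{r=0}^n\binom nrX^{n-r}h^*_r(\tau).
\]
Fix $\tau$, and let $\Lambda$ be the linear functional on $\C[Y]$ with $\Lambda(Y^r)=h_r^*(\tau)$. Then
\[
h_{i+j}(\gamma\tau)=J^{\kappa+2i+2j}\Lambda\left((X+Y)^i(X+Y)^j\right).
\]
The passage from $1,Y,\dots,Y^m$ to $1,X+Y,\dots,(X+Y)^m$ is unitriangular, so it does not change the Gram determinant of the pairing $(P,Q)\mapsto\Lambda(PQ)$. Hence
\[
\cH_m(h)(\gamma\tau)=J^{(m+1)(\kappa+2m)}\cH_m(h^*)(\tau).
\]
For $\gamma\in\Gamma_0(M)$, this is the required transformation law. For general $\gamma$, it shows that $\cH_m(h)$ is holomorphic at the cusps.
\end{proof}

The next proposition is the main step. Taking a large determinant of derivatives in order to approach a sharp constant is an idea familiar from the work of Frank and Weissenborn \cite{FW} in value distribution theory. Determinants of derivatives in characteristic $p$ are also the basis of the work of St\"ohr and Voloch \cite{SV}.

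\begin{proposition}\label{key}
Suppose that $\overline h\in\widetilde M_\kappa$ and $\Theta\overline h\neq0$. Then for every integer $m\geq1$ we have
\begin{equation}\label{keybound}
\ord\left(\Theta\overline h\right)\leq\left(1+\frac1m\right)(\kappa+2m)I_M.
\end{equation}
In particular, $\ord(\Theta\overline h)\leq B$.
\end{proposition}

\begin{proof}
Write $\overline h=\sum c(n)q^n$ with $h\in L_\kappa(M)$, and let $b:=\ord(\overline h)$ and $\nu:=\ord(\Theta\overline h)$. Then $0\leq b\leq\nu$, $p\nmid\nu$, and $c(b)c(\nu)\neq0$. If $b=\nu$, then \eqref{sturmbound} gives $\nu\leq\kappa I_M$. If $2m\geq p$, then \eqref{theta} and \eqref{sturmbound} give $\nu\leq(\kappa+p+1)I_M\leq(\kappa+2m+1)I_M$. Either of these bounds implies \eqref{keybound}, so we may assume that $b<\nu$ and $2m<p$.

Since $\kappa\equiv1\pmod p$, we have $(\kappa)_n\equiv n!\not\equiv0\pmod p$ for $n\leq2m$. Therefore the entries of the determinant $\cH_m(h)$ are $p$-integral, and Lemma~\ref{modular} shows that
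\begin{equation}\label{Hweight}
\overline{\cH_m(h)}\in\widetilde M_{(m+1)(\kappa+2m)}.
\end{equation}
The reductions of the entries are
\[
\overline{h_0}=c(b)q^b+O\left(q^{b+1}\right),\qquad
\overline{h_n}=\frac{\nu^n}{n!}c(\nu)q^\nu+O\left(q^{\nu+1}\right)\quad(1\leq n\leq2m).
\]
In the expansion of the determinant, each term which avoids the corner entry $\overline{h_0}$ is $O(q^{(m+1)\nu})$, and $(m+1)\nu>b+m\nu$. It follows that
\begin{equation}\label{Hlead}
\overline{\cH_m(h)}=c(b)\,c(\nu)^m\,\nu^{m(m+1)}D_m\,q^{b+m\nu}+O\left(q^{b+m\nu+1}\right),
\end{equation}
where $D_m:=\det\left(1/(i+j)!\right)_{1\leq i,j\leq m}$.

To evaluate $D_m$, multiply its $i$th row by $(i+m)!$. The entry in position $(i,j)$ becomes $\prod_{t=j+1}^m(i+t)$, a monic polynomial in $i$ of degree $m-j$. Column operations reduce the result to a Vandermonde determinant, and so
\[
D_m=\pm\frac{\prod_{1\leq i<j\leq m}(j-i)}{\prod_{i=1}^m(i+m)!}.
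\]
As $2m<p$, this is nonzero in $\F_p$. Thus \eqref{Hlead} shows that $\overline{\cH_m(h)}$ is nonzero and has order $b+m\nu$. From \eqref{Hweight} and \eqref{sturmbound}, we conclude that
\[
m\nu\leq b+m\nu\leq(m+1)(\kappa+2m)I_M.
\]
This proves \eqref{keybound}.

Finally, let $x:=\sqrt{\kappa/2}$ and $m:=\lceil x\rceil$. We have $m\geq2$ because $\kappa\geq6$, and so
\[
\left(1+\frac1m\right)(\kappa+2m)=\kappa+\sqrt{8\kappa}+2+\frac{2(m-x)^2}m\leq\kappa+\sqrt{8\kappa}+3.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $Z\subseteq M_k(pM)$ be the subspace on which the coefficients $a(n)$ with $n\leq B$ and $p\nmid n$ vanish. It contains $M_k(M)|V$, and it has a basis of rational forms. Suppose, for a contradiction, that some rational $F\in Z$ does not lie in $M_k(M)|V$.

Put $L:=L_k(pM)$ and $L':=L_k(M)|V$. The operator $V$ does not change the nonzero coefficients of a series, so $L'=L\cap\left(M_k(M)|V\right)$. Hence $L/L'$ is a finitely generated torsion-free $\Z_{(p)}$-module, and so it is free. The class of $F$ in $(L/L')\otimes\Q$ is nonzero. After multiplying $F$ by a power of $p$ and subtracting an element of $L'\otimes\Q$, we may therefore assume that
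\[
F\in Z\cap L,\qquad F\notin L'+pL.
\]

By Proposition~\ref{decomp} (1), there is an $f\in L_k(M)$ for which $\overline h:=\overline{F-f|V}$ lies in $\widetilde M_\kappa$. Since $F\notin L'+pL$, we have $\overline h\neq0$, and so $\Theta\overline h\neq0$ by Proposition~\ref{decomp} (2). On the other hand, $\Theta$ annihilates $\F_p[[q^p]]$, which gives
\[
\Theta\overline h=\Theta\overline F=\sum_{p\nmid n}\overline{na(n)}\,q^n.
\]
This series has order greater than $B$ because $F\in Z$. That contradicts Proposition~\ref{key}.

\smallskip
\noindent
(2) If $0\neq F\in S_k(pM)$ has order $n>B$, then $F=f|V$ by (1). By \eqref{oldW}, $f=p^{k/2}F|W$ is a cusp form, and it has order $n/p$. The converse holds because $V$ maps $S_k(M)$ into $S_k(pM)$.

\smallskip
\noindent
(3) Let $N:=pM$, and suppose that $n\geq1$ is not in $\cO_k(N)$. On $X_0(N)$, the line bundle of weight $2-k$ forms that are holomorphic at the cusps is Serre dual to the line bundle of weight $k$ cusp forms. By the Riemann--Roch theorem, there is therefore a weight $2-k$ weakly holomorphic form $F$ on $\Gamma_0(N)$ which has $\ord(F)=-n$ and is holomorphic at the other cusps.

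We may take $F$ to be rational. Indeed, $Fu_N^t$ is holomorphic for large $t$. By passing to a rational echelon basis, we find a rational holomorphic form of the same weight and order, and we divide it by $u_N^t$. If $k=2$, we also subtract a rational constant from $F$ to arrange that $\ord(F|W)\geq1$. If $k>2$, we simply note that $\ord(F|W)\geq0$. In both cases, the inequality
\[
\ord(F|W)\leq\left(2-k+s(F|W)(p-1)\right)I_M
\]
of Lemma~\ref{degree} forces $s(F|W)\geq1$. By \eqref{ssym}, we then have $s(F)\leq1-k$. Applying Lemma~\ref{degree} to $F$ yields
\[
-n\leq\left(2-k+(1-k)(p-1)\right)I_M=-A.
\]
Hence $n\geq A$, as claimed.
\end{proof}

\section{Proofs of Theorems~\ref{asymp} and \ref{squarefree} and Corollary~\ref{sturm}}\label{rest}

Let $e_2$, $e_3$, and $e_\infty$ be the numbers of elliptic points of order $2$, elliptic points of order $3$, and cusps of $X_0(N)$. The dimension formula reads
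\[
d_k(N)=(k-1)I_N+\left(\left\lfloor\frac k4\right\rfloor-\frac{k-1}4\right)e_2+\left(\left\lfloor\frac k3\right\rfloor-\frac{k-1}3\right)e_3-\frac{e_\infty}2+\delta_{k,2}.
\]
For squarefree $N>1$, we have $e_2,e_3\leq e_\infty$ and $2\leq e_\infty\leq2\sqrt N$, which gives \eqref{genus}. For $N=pM$, each of $e_2,e_3,e_\infty$ is at most twice the corresponding number for $X_0(M)$, and so it is at most $24I_M$. Since $I_{pM}=(p+1)I_M$ and $k<p$, we obtain $d_k(pM)=\kappa I_M+O(kI_M)$ and
\begin{equation}\label{dim}
A=d_k(pM)+O\left(\sqrt{kp}\,I_M\right),\qquad B=d_k(pM)+O\left(\sqrt{kp}\,I_M\right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{asymp}]
Combining \eqref{trivial}, the inclusion $S_k(M)|V\subseteq S_k(pM)$, and Theorem~\ref{main} (2), we have
\[
\max\{d_k(pM),\,p\,\nu_k(M)\}\leq\nu_k(pM)\leq\max\{B,\,p\,\nu_k(M)\}.
\]
All of the claims follow from this, \eqref{dim}, and the fact that $B/p\to(k-1)I_M$ as $p\to\infty$.
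\end{proof}

\begin{proof}[Proof of Corollary~\ref{sturm}]
Since $B/p>(k-1)I_M$, at most $I_M+1$ elements of $\Sigma$ exceed $B$. So the estimate for $\#\Sigma$ follows from \eqref{dim}. The largest prime factor of a squarefree integer $N$ tends to infinity with $N$, which gives the last claim.

\smallskip
\noindent
(1) If $F\in M_k(N)$ has $a(n)=0$ for all $n\in\Sigma$, then $F=f|V$ with $f\in M_k(M)$ by Theorem~\ref{main} (1). The coefficients of $f$ vanish at all $n\leq kI_M$, so $f=0$ by the valence formula.

\smallskip
\noindent
(2) By (1), the functionals $F\mapsto a(n)$ with $0<n\in\Sigma$ span the dual of $S_k(N)$. By Theorem~\ref{main} (3), those with $0<n<A$ are linearly independent. The Petersson inner product identifies the $n$th functional with a nonzero multiple of $P_n$. The perfect pairing which sends a Hecke operator $T$ and a cusp form $F$ to the first coefficient of $F|T$ identifies it with $T(n)$.
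\end{proof}

\begin{proof}[Proof of Theorem~\ref{squarefree}]
Let $p\geq5$ be a prime factor of $N$, and take $k=2$ and $M=N/p$. Then $\kappa=p+1$. Since $\sqrt8+\frac{3\sqrt p}{p+1}<4$, we have
\[
B=\left(1+\frac{\sqrt{8(p+1)}+3}{p+1}\right)I_N\leq\left(1+\frac4{\sqrt p}\right)I_N.
\]
By Theorem~\ref{main} (1) and \eqref{oldW}, every nonzero $F\in S_2(N)$ therefore satisfies
\begin{equation}\label{step}
\ord(F)>\left(1+\frac4{\sqrt p}\right)I_N\quad\Longrightarrow\quad F(\tau)=f(p\tau)\text{ for some }f\in S_2(N/p).
\end{equation}

\smallskip
\noindent
(1) Let $p$ be the largest prime factor of $N$. Since $S_2(6)=0$, we may assume that $p\geq5$. By \eqref{step}, we have $\ord(F)\leq(1+4/\sqrt p)I_N$. Chebyshev's estimate gives $p\gg\log N$, and the claim follows from \eqref{genus} and $I_N\geq N/12$.

\smallskip
\noindent
(2) If $p\mid N/N_0$, then $p\geq16$ and $4/\sqrt p\leq\varepsilon$. So \eqref{step} gives $F(\tau)=F_1(p\tau)$ with $F_1\in S_2(N/p)$, and
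\[
\ord(F_1)>\frac{(1+\varepsilon)I_N}p>(1+\varepsilon)I_{N/p}.
\]
We obtain $f$ by removing the prime factors of $N/N_0$ one at a time in this way. The number of gaps larger than $(1+\varepsilon)I_N$ is then at most $g(N_0)$, and $N_0$ is bounded in terms of $\varepsilon$.

\smallskip
\noindent
(3) If $p_2<16$, then the claim follows from \eqref{trivial}. Otherwise, we apply (2) with $\varepsilon=4/\sqrt{p_2}$, so that $N_0$ is the smallest prime factor of $N$. By Ogg's theorem and \eqref{genus}, we have $\nu_2(N_0)=g(N_0)\leq I_{N_0}$. Hence no form $f$ as in (2) exists, and
\[
g(N)\leq\nu_2(N)\leq\left(1+\frac4{\sqrt{p_2}}\right)I_N.
\]
The claim now follows from \eqref{genus}, because $\sqrt N\leq12I_N/\sqrt{p_2}$.
\end{proof}

\end{document}
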